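\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Finf}{\mathrm{F}_\infty}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{On Closures of Subgroups of R. Thompson's Group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stallings 2-core of a finitely generated subgroup $H$ of Thompson's group $T$ accepts a group $C(H)$, the closure of $H$. Jones' subgroup $\vec T$ is an example of a closure. In $F$, closures of finitely generated subgroups are always finitely generated. We show that this fails in $T$, and we determine the finiteness properties of $C(H)$ whenever it is locally moving. They depend only on the fundamental group $\pi$ of the core: $C(H)$ is finitely generated if and only if $\pi$ is of type $\FP_3$, and it is finitely presented if and only if $\pi$ is finite, in which case it is of type $\Finf$. Every finitely presented group occurs as $\pi$. Hence neither finite generation nor finite presentability of the closure is decidable. Moreover, a finitely generated closure can be distorted in $T$, and it can have unsolvable conjugacy problem.
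\end{abstract}

\tableofcontents

\section{Introduction}

Thompson's group $T$ consists of the orientation preserving piecewise linear homeomorphisms of the circle $\R/\Z$ which preserve the set of dyadic points, have finitely many breakpoints, all dyadic, and have powers of $2$ as slopes \cite{cfp}. The stabilizer of $0$ is Thompson's group $F$.

While looking for a way to pass from subfactors to conformal field theories, Jones \cite{jones} found unitary representations of these groups, and with them the subgroups $\vec F$ and $\vec T$. Golan and Sapir described $\vec F$ in \cite{gs-jones}. Nikkel and Ren \cite{nr} then found a finite presentation of $\vec T$ and showed that its largest proper quotient is the infinite dihedral group. They also carried the Stallings 2-core of Guba and Sapir (see \cite{gs-sub,golan-gen}) over from $F$ to $T$. The core of a finitely generated subgroup $H\le T$ is a finite automaton. The elements it accepts form a group $C(H)\ge H$, which we call the \emph{closure} of $H$. The group $\vec T$ is its own closure.

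One would like to read the structure of $C(H)$ from the core, as one reads the structure of a subgroup of a free group from its Stallings graph. For $H\le F$ a great deal is known. Golan-Polak and Sapir \cite{gps} proved that $C(H)$ is always finitely generated and undistorted in $F$. Golan \cite{golan-fin} recently proved that if $C(H)$ has finitely many orbits of dyadic points, then it is finitely presented exactly when it has finitely many orbits of pairs of them. She also showed that it is then of type $\Finf$, and that the condition is decidable.

In this paper we solve the corresponding problem in $T$ for the closures which are \emph{locally moving}, meaning that every point is moved by elements supported arbitrarily close to it. Both $T$ and $\vec T$ are of this kind. We regard the core as a finite $2$-complex $K$, and write $\pi$ for its fundamental group. Theorems \ref{thm:fg} and \ref{thm:fp} say that
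\begin{align*}
C(H)\text{ is finitely generated}&\iff \pi\text{ is of type }\FP_3,\\
C(H)\text{ is finitely presented}&\iff C(H)\text{ is of type }\Finf\iff\pi\text{ is finite}.
\end{align*}
Recall that a group is of type $\FP_n$ if the trivial module $\Z$ has a projective resolution which is finitely generated in degrees at most $n$. It is of type $\Finf$ if it has a classifying space with finite skeleta. The shift from dimension one to dimension three occurs because the largest proper quotient of $C(H)$ is built from $\pi$ and the module $\pi_2(K)$; see Theorem \ref{thm:quotient}. For $\vec T$ these are $\Z/2$ and $\Z$, which explains the dihedral group.

Theorem \ref{thm:real} shows that $\pi$ can be any finitely presented group. It follows that both parts of the theorem of Golan-Polak and Sapir fail in $T$, and that Golan's algorithm has no analogue in $T$ (Corollaries \ref{cor:undec} and \ref{cor:dist}). We also obtain a finitely generated closure with unsolvable conjugacy problem (Corollary \ref{cor:conj}). We do not decide whether the criterion for finite generation holds for closures which are not locally moving.

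Several ideas are borrowed. Golan \cite{golan-fin} matches orbits of intervals with classes of directed paths in the core, and for certain minimal subgroups of $F$ she shows that the inner classes form a groupoid. Proposition \ref{prop:intervals} is a version of this for the circle. The presentations in Section \ref{sec:real} adapt a device of Campbell, Mitchell and Ru\v skuc \cite{cmr}, which was applied to diagram groups in \cite{gps}. The arguments with small supports go back to Higman and Epstein (see \cite{epstein}). The appearance of $\pi_2(K)$ is suggested by the relation between $T$ and a free loop space found by Ghys and Sergiescu \cite{ghs}.

Section \ref{sec:prelim} contains the preliminaries and defines $K$. In Section \ref{sec:main} we find the largest proper quotient of $C(H)$ and prove the two criteria. In Section \ref{sec:real} we construct cores with prescribed fundamental group and derive the corollaries.

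Unlike \cite{nr}, we compose functions from right to left.

\section{Preliminaries on \texorpdfstring{$T$}{T}}\label{sec:prelim}

\subsection{Branches and the Stallings 2-core}

A finite binary word $u$ determines the interval $[u]\subseteq[0,1]$ of numbers with a binary expansion beginning with $u$. These intervals and their integer translates are called \emph{standard}. An element of $T$ has the \emph{branch} $u\to v$ if it maps $[u]$ linearly onto $[v]$. Thus a tree diagram of an element is a finite list of its branches. For $H\le T$, we write $\widetilde H$ for the group of all lifts to $\R$ of elements of $H$. It contains the central element $z(x)=x+1$.

Let $H\le T$ be finitely generated. To form its core \cite[Definition 17]{nr}, take the reduced tree diagrams of the generators, identify matching leaves, and identify all the roots. Then fold as long as possible by two rules: identified vertices have their left children identified and their right children identified, and two vertices with the same left child and the same right child are identified. An element of $T$ belongs to $C(H)$ if, for every branch $u\to v$ of its reduced diagram, $u$ and $v$ label paths from the root to a common vertex. We use the following fact \cite[Lemma 20]{nr}.

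\begin{itemize}
\item[$(*)$] If $u$ and $v$ label paths from the root to a common vertex, then for every sufficiently long word $w$ some element of $H$ has the branch $uw\to vw$.
\end{itemize}

Call a homeomorphism between two closed intervals of $\R$ \emph{admissible} if its domain can be cut into finitely many intervals with dyadic endpoints, on each of which it agrees with an element of $\widetilde H$. Admissible maps can be composed, inverted, glued end to end, and restricted to intervals with dyadic endpoints.

\begin{lem}\label{lem:types}
Suppose that every orbit of $H$ is dense in the circle.
\begin{enumerate}
\item Every word $u$ labels a path from the root of the core. Its endpoint $u^+$ will be called the \emph{type} of $[u]$ and of its integer translates.
\item The increasing linear map between two standard intervals is admissible if and only if they have the same type.
\item An element of $T$ is in $C(H)$ if and only if its lifts are admissible on $[0,1]$.
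\item There is a finite set $W$ of nonempty words such that, for every nonempty word $u$, some element of $H$ has a branch $u\to v$ with $v\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
Attach an infinite binary tree to each childless vertex of the core. Now $u^+$ is defined for all $u$, and a vertex is still determined by its two children. If $u^+=v^+$, then $[u]\to[v]$ is admissible by $(*)$. Conversely, suppose that $[u]\to[v]$ is admissible. For all long enough $w$, the map $uw\to vw$ is a composition of branches of generators and their inverses, so $(uw)^+=(vw)^+$. As vertices are determined by their children, $u^+=v^+$.

Suppose that $u^+$ was childless in the core. Then $[uw]\to[uw']$ is admissible only when $w=w'$. So the orbit of a non-dyadic point meets $[u]$ at most once, contradicting density. Hence no trees were attached. This proves (1) and (2), and (3) follows.

For each vertex $e$, write $e_0,e_1$ for its children and choose a word $r(e)$ of type $e$, taking the empty word for the root. Choose $l\ge1$ so that $(*)$ holds for all pairs $r(e)i$, $r(e_i)$ whenever $\abs w\ge l$. Induction on $\abs u$ shows that $uw\to r(u^+)w$ is a branch of an element of $H$ whenever $\abs w\ge l$. So we may take $W$ to consist of the nonempty words of length at most $l$ and the words $r(e)w$ with $\abs w=l$.
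\end{proof}

\subsection{Locally moving groups}

Let $L$ be a group of orientation preserving homeomorphisms of the line or the circle. For an open interval $I$, let $L_I$ consist of the elements supported in compact subsets of $I$. On the circle, we allow $I$ to be the complement of a point. The group $L$ is \emph{locally moving} if, for every $I$, no point of $I$ is fixed by all of $L_I$ (see \cite{bmrt}). By an \emph{arc} we always mean a proper closed arc of the circle with dyadic endpoints.

\begin{lem}\label{lem:push}
Let $L$ be locally moving.
\begin{enumerate}
\item If $A\subset I$ is compact and $U\subseteq I$ is open and nonempty, then some element of $L_I$ maps $A$ into $U$.
\item Suppose $L\le T$, and let $L^+$ be generated by the elements of $L$ supported in arcs. For every $\varepsilon>0$, the group $L^+$ is generated by the elements of $L$ supported in arcs of length less than $\varepsilon$.
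\end{enumerate}
\end{lem}
\begin{proof}
Every orbit of $L_I$ in $I$ accumulates at both ends of $I$, since its supremum and infimum are fixed by $L_I$. Choose $[s,t]\subset U$ with $s<t$. Use $L_I$ to move $A$ to the left of $s$. Then use $L_{(\inf I,\,t)}$ to move its least point to the right of $s$. This proves (1).

The group generated by the elements with short supports in (2) is itself locally moving. By (1), it conjugates any element supported in an arc to one of its own generators.
\end{proof}

If $C(H)$ is locally moving, then its orbits are dense. By $(*)$ these are also the orbits of $H$, so Lemma \ref{lem:types} applies.

\subsection{The core as a 2-complex}\label{sec:complex}

\begin{defn}
Let $H$ be as in Lemma \ref{lem:types}. The complex $K$ has a vertex for each orbit of $\widetilde H$ on $\Z[\frac12]$. It has a directed edge for each type $e$, running from the orbit of the left endpoints of the intervals of type $e$ to the orbit of their right endpoints. For each edge $e$ it has a triangle with top $e$ and bottom $e_0e_1$. We take the orbit of $0$ as base point and put $\pi=\pi_1(K)$. The type of $[0,1]$ is a loop, and its class is denoted by $\gamma\in\pi$.
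\end{defn}

The complex $K$ is finite and connected. A \emph{positive path} is a nonempty directed edge path. For a positive path $w$, let $\abs w$ be the interval obtained by gluing, end to end, standard intervals of the types listed in $w$. Halving one of these intervals gives an \emph{elementary map} $\abs w\to\abs{w'}$, where $w'$ arises from $w$ by replacing an edge $e$ with $e_0e_1$.

We call compositions of elementary maps and their inverses admissible. Equivalently, $\abs w\to\abs{w'}$ is admissible if, after suitable halvings on both sides, it maps intervals linearly onto intervals of the same types. By Lemma \ref{lem:types}(2), this agrees with our earlier use of the word for subdivided intervals of $\R$. We write $\Aut(w)$ for the group of admissible maps $\abs w\to\abs w$, and $f\oplus g$ for two maps placed side by side.

For dyadic $a<b$, a subdivision of $[a,b]$ into standard intervals spells a positive path. Its class $\lambda(a,b)$ in the fundamental groupoid of $K$ does not depend on the subdivision. Put $\lambda(b,a)=\lambda(a,b)^{-1}$ and $\lambda(a,a)=1$. Then $\lambda(a,b)\lambda(b,c)=\lambda(a,c)$, and admissible maps preserve $\lambda$.

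We will twice use the following observation. Let $\cP$ be the set of positive paths in a connected directed $2$-complex, modulo replacing the top of a cell by its bottom. Say that $\cP$ has \emph{division} if $pr=q$ can be solved for $r\in\cP$ whenever $p,q$ have the same initial vertex, and $rp=q$ can be solved whenever they have the same terminal vertex.

\begin{lem}\label{lem:division}
If every vertex has an incoming and an outgoing edge and $\cP$ has division, then $\cP$ is the fundamental groupoid of the complex.
\end{lem}
\begin{proof}
Let $p$ end at $v$, and solve $p\epsilon=p$. Every $q$ ending at $v$ has the form $rp$, so $q\epsilon=q$. Symmetrically there is a left identity $\epsilon'$ at $v$, and $\epsilon=\epsilon'\epsilon=\epsilon'$. Division now supplies inverses, so $\cP$ is a groupoid. Both $\cP$ and the fundamental groupoid are generated by the edges subject only to the relations given by the cells, so they coincide.
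\end{proof}

\section{Locally moving closures and their properties}\label{sec:main}

Throughout this section, $H\le T$ is finitely generated and $G=C(H)$ is locally moving.

\subsection{Intervals and the fundamental group}

\begin{prop}\label{prop:intervals}
Let all the endpoints below be dyadic.
\begin{enumerate}
\item Let $\alpha$ be a homotopy class of edge paths starting at the orbit of $a$. Every nonempty open subset of $(a,\infty)$ contains a point $b$ with $\lambda(a,b)=\alpha$.
\item There is an admissible map $\abs w\to\abs{w'}$ if and only if $w$ and $w'$ are homotopic in $K$. In particular, there is an admissible map $[a,b]\to[a',b']$ if and only if $\lambda(a,b)=\lambda(a',b')$.
\item Every admissible map between intervals of length less than $1$ extends to an element of $\widetilde G$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w$ be a positive path starting at the orbit of $a$. Using elements of $\widetilde H$, we can lay down images of the intervals of $\abs w$ one after another, starting at $a$. This gives an admissible map $\abs w\to[a,b]$. The compactly supported homeomorphisms of $\R$ which are admissible on all intervals with dyadic endpoints form a locally moving group, because $G$ is locally moving. By Lemma \ref{lem:push}, we may therefore put $b$ in any given nonempty open subset of $(a,\infty)$.

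Thus, given $p,q\in\cP$ with the same initial vertex, we can realize them as $[a,b]$ and $[a,c]$ with $b<c$. This solves $pr=q$. The other division is symmetric. So Lemma \ref{lem:division} applies, and it gives (1) and (2).

For (3), consider an admissible map $[a,b]\to[a',b']$. Some element of $\widetilde H$ takes $a$ to $a'$, so $\lambda(a,a+1)=\lambda(a',a'+1)$. Cancelling gives $\lambda(b,a+1)=\lambda(b',a'+1)$. By (2) the map extends to $[a,a+1]\to[a',a'+1]$, and then it extends periodically.
\end{proof}

The vertices of the universal cover $\widetilde K$ are the homotopy classes of edge paths from the base point. For dyadic $x$ and $g\in\widetilde G$, put
\[\xi(x)=\lambda(0,x)\in\widetilde K,\qquad \rho(g)=\lambda(0,g(0))\in\pi.\]
Then $\xi(g(x))=\rho(g)\xi(x)$, so $\rho$ is a homomorphism. By Proposition \ref{prop:intervals}(1), every vertex of $\widetilde K$ has dense preimage under $\xi$, and $\rho(\widetilde H)=\pi$. Hence $\gamma=\rho(z)$ is central in $\pi$. Put
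\[Q=\pi/\gen\gamma,\qquad \widehat K=\widetilde K/\gen\gamma.\]
We also write $\rho$ for the induced map $G\to Q$, and we denote its kernel by $N$. Note that $Q$ is finitely presented and $G=HN$.

\begin{lem}\label{lem:N}
The group $N$ is generated by the elements of $G$ supported in arcs. That is, $N=G^+$.
\end{lem}
\begin{proof}
An element of $\widetilde G$ which fixes a dyadic point fixes a vertex of $\widetilde K$, and so is killed by $\rho$. Hence $G^+\le N$.

Suppose that $\xi(x)=\xi(x')$, and that $x,x'$ lie in the interior of an interval $[a,b]$ of length less than $1$ with dyadic endpoints. By Proposition \ref{prop:intervals}(2), some admissible map of $[a,b]$ onto itself takes $x'$ to $x$.

Now let $g\in N$, and choose its lift with $\rho=1$, so that $\xi(g(x))=\xi(x)$ for all $x$. Since the fibers of $\xi$ are dense, finitely many moves of the above kind bring $g(0)$ back to $0$. One more move, inside $(0,1)$, brings the image of $\frac12$ back to $\frac12$. Finally, an element of $G$ fixing $0$ and $\frac12$ is the product of its restrictions to the two half circles.
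\end{proof}

\subsection{The largest proper quotient}

Write $N'=[N,N]$. Conjugation makes $N/N'$ a module over $Q$, and so over $\pi$. By the Hurewicz theorem, $\pi_2(K)$ is the module $H_2(\widetilde K)$ of cellular $2$-cycles.

\begin{thm}\label{thm:quotient}
Every nontrivial normal subgroup of $G$ contains $N'$. There are surjective module homomorphisms
\[H_2(\widetilde K)\xrightarrow{\ \beta\ }N/N'\xrightarrow{\ J\ }H_2(\widehat K)\]
whose composition is induced by the covering map. If $\gamma=1$, then $G/N'\cong\pi_2(K)\rtimes\pi$.
\end{thm}

We first set up the counting of triangles which defines $J$. Orient the triangle $\tau$ with top $e$ so that $\partial\tau=e_0+e_1-e$.

For a positive path $w$ in $\widetilde K$, define $\abs w$ and $\Aut(w)$ by means of its projection to $K$. Let $w,w'$ be positive paths in $\widetilde K$ with the same endpoints, and let $f:\abs w\to\abs{w'}$ be admissible. Write $f$ as a sequence of halvings followed by the inverse of such a sequence. Let $j(f)\in C_2(\widetilde K)$ be the sum of the triangles used in the first sequence minus the sum of those used in the second. Further halvings on both sides cancel. So $j$ is well defined, and it is additive under composition and under $\oplus$. Since $\partial j(f)=w'-w$, the chain $j(f)$ is a cycle when $f\in\Aut(w)$.

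On the circle, a word $u$ determines a triangle $\tau(u)$ of $\widehat K$. Its top has type $u^+$ and starts at the image of $\xi(\min[u])$. If $g\in G$ has the branch $u\to v$, then $\tau(v)=\rho(g)\tau(u)$. So for a tree diagram of $g$ with input tree $R$ and output tree $S$, the chain
\[J(g)=\rho(g)\sum_{u\text{ a non-leaf of }R}\tau(u)\ -\sum_{v\text{ a non-leaf of }S}\tau(v)\]
depends only on $g$. If $e$ is the top of the triangle of the empty word, then
\begin{equation}\label{eq:J}
J(gh)=J(g)+\rho(g)J(h),\qquad \partial J(g)=(1-\rho(g))e.
\end{equation}
Hence $J$ induces a module homomorphism $N/N'\to H_2(\widehat K)$.

To connect the two counts, let $w$ be a positive path in $\widetilde K$ starting at the vertex $x$. A \emph{placement} of $w$ is an admissible map $\iota:\abs w\to[a,b]$ with $b<a+1$ and $\xi(a)=x$. Placements exist by Proposition \ref{prop:intervals}. For $f\in\Aut(w)$, the map $\iota f\iota^{-1}$ defines an element of $G$ supported in an arc. Let $\theta(f)$ be its class in $N/N'$.

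By Proposition \ref{prop:intervals}(3), two placements of $w$ differ by an element of $\widetilde G$. Its image in $\pi$ fixes $x$ and is therefore trivial. So $\theta(f)$ does not depend on the placement. It follows that
\begin{equation}\label{eq:theta}
\theta(hfh^{-1})=\theta(f),\qquad \theta(1\oplus f)=\theta(f)=\theta(f\oplus1),
\end{equation}
where $h$ is any admissible map from $\abs w$ to a path with the same endpoints. It also follows that translating $w$ by $\rho(g)$ conjugates $\theta(f)$ by $g$. Finally, $J(\theta(f))$ is the image of $j(f)$ in $H_2(\widehat K)$, as one sees from a tree diagram whose leaves subdivide the arc.

The main step is to show that $j(f)$ determines $\theta(f)$.

\begin{lem}\label{lem:beta}
There is a homomorphism $\beta:C_2(\widetilde K)\to N/N'$ such that $\theta(f)=\beta(j(f))$ for all $w$ and all $f\in\Aut(w)$. Moreover, these cycles $j(f)$ generate $H_2(\widetilde K)$.
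\end{lem}
\begin{proof}
For each vertex $x$ of $\widetilde K$, choose a positive path $p_x$ from the base vertex to $x$. For each edge $e$ from $x$ to $y$, choose an admissible map $\phi_e:\abs{p_xe}\to\abs{p_y}$. Both choices are possible by Proposition \ref{prop:intervals}, as $\widetilde K$ is simply connected. For a positive path $w$ from $x$ to $y$, absorbing its edges one at a time gives a map $\phi_w:\abs{p_xw}\to\abs{p_y}$. These maps satisfy $\phi_{w_1w_2}=\phi_{w_2}\circ(\phi_{w_1}\oplus1)$.

For paths $w,w'$ from $x$ to $y$ and an admissible map $f:\abs w\to\abs{w'}$, put
\[\hat f=\phi_{w'}\circ(1\oplus f)\circ\phi_w^{-1}\in\Aut(p_y),\qquad\Theta(f)=\theta(\hat f).\]
Then $\Theta$ is additive under composition. By (\ref{eq:theta}), $\Theta(f)=\theta(f)$ when $w=w'$.

If we add an edge $e$ on the left of $w$ and $w'$, then $\phi_e$ and $f$ act on different parts of the interval, so $\hat f$ does not change. If we add $e$ on the right, then $\hat f$ is replaced by $\phi_e(\hat f\oplus1)\phi_e^{-1}$. In both cases $\Theta$ does not change. Therefore the value of $\Theta$ on an elementary map depends only on the triangle $\tau$ that it uses. Call this value $\beta(\tau)$. Then $\Theta=\beta\circ j$, which proves the first claim.

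Define $\psi:C_1(\widetilde K)\to C_2(\widetilde K)$ by $\psi(e)=j(\phi_e)$. If $f_\tau:\abs e\to\abs{e_0e_1}$ is the elementary map of $\tau$, then $j(\hat f_\tau)=\tau+\psi(\partial\tau)$. So every cycle $\sum n_\tau\tau$ is equal to $\sum n_\tau\,j(\hat f_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Restrict $\beta$ to $H_2(\widetilde K)$. On the generators $j(f)$, we have seen that $\beta$ is equivariant and that $J\beta$ is the map induced by the covering. By Lemma \ref{lem:N} the classes $\theta(f)$ generate $N/N'$, so $\beta$ is onto. By Hopf's theorem \cite[II.5.2]{brown}, the cokernel of $H_2(\widetilde K)\to H_2(\widehat K)$ is the second homology of $\pi_1(\widehat K)=\gen\gamma$. This vanishes for a cyclic group, so $J$ is onto.

Suppose that $\gamma=1$. Then $J\beta$ is the identity, so $J$ is an isomorphism. The edge $e$ in (\ref{eq:J}) is a loop in $\widetilde K$, so $e=\partial\sigma$ for a $2$-chain $\sigma$. Thus
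\begin{equation}\label{eq:Jprime}
J_0(g)=J(g)-(1-\rho(g))\sigma
\end{equation}
is a crossed homomorphism $G\to H_2(\widetilde K)$ which agrees with $J$ on $N$. The map $g\mapsto(J_0(g),\rho(g))$ induces the required isomorphism.

Finally, let $M$ be a nontrivial normal subgroup of $G$. Choose $m\in M$ and an arc $A$ disjoint from $m(A)$. If $a,b$ are supported in $A$, then $a$ commutes with $mbm^{-1}$, so $[a,b]\in M$. By Lemma \ref{lem:push}(1), the same holds for every arc. By Lemmas \ref{lem:N} and \ref{lem:push}(2), $N$ is generated by elements supported in arcs of length less than $\frac14$, and any two such arcs lie in a common arc. Hence $N'\le M$.
\end{proof}

\subsection{Finite generation}

\begin{thm}\label{thm:fg}
The group $G$ is finitely generated if and only if $\pi$ is of type $\FP_3$.
\end{thm}

Theorem \ref{thm:quotient} controls $G/N'$. The next lemma shows that $N'$ is never an obstacle.

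\begin{lem}\label{lem:G1}
Some finitely generated subgroup $L\le G$ contains $H$ and $N'$.
\end{lem}
\begin{proof}
Choose a representative $d$ for each of the finitely many $H$-orbits of dyadic points. Let $L$ be generated by $H$ and the following finitely many elements of $G$.
\begin{enumerate}
\item For each $d$, elements which generate the group of germs at $d$ of the stabilizer of $d$ in $G$. The two one-sided slopes embed this group of germs in $\Z^2$.
\item For each $d$, an element $t_d$ which fixes $d$ and contracts a neighborhood of $d$ towards $d$, and an element $a_d$ which is supported in that neighborhood and moves $d$. To find $t_d$, note that two of the short standard intervals with left endpoint $d$ have the same type, and likewise for right endpoints. Glue the two contractions and apply Proposition \ref{prop:intervals}(3).
\item For each $v$ in the set $W$ of Lemma \ref{lem:types}(4), finitely many elements supported in $[v]$ with no common fixed point in $[v01]$. These exist because $[v01]$ is a compact subset of the interior of $[v]$.
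\end{enumerate}

We claim that $L$ is locally moving. The conjugates of $a_d$ by powers of $t_d$ move $d$ and have arbitrarily small supports. Conjugating them by $H$ takes care of all dyadic points. A non-dyadic point $y$ lies in $[u01]$ for arbitrarily long words $u$. Take $h\in H$ with a branch $u\to v\in W$, and an element $a$ from (3) which moves $h(y)$. Then $h^{-1}ah$ moves $y$ and is supported in $[u]$. This proves the claim.

Let $g\in G$. Near a non-dyadic point, $g$ agrees with an element of $H$. Near a dyadic point, it agrees with an element of $L$, by (1). By compactness, there is $\varepsilon>0$ such that on each arc of length less than $\varepsilon$, the map $g$ agrees with some element of $L$. Lemma \ref{lem:push}(2) now gives $gL^+g^{-1}\le L^+$. So $L^+$ is a nontrivial normal subgroup of $G$, and it contains $N'$ by Theorem \ref{thm:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
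Suppose that $\pi$ is of type $\FP_3$. The cellular chains of $\widetilde K$ form a partial resolution of $\Z$ by finitely generated free modules. So the kernel $H_2(\widetilde K)$ is a finitely generated module \cite[VIII.4.3]{brown}. By Theorem \ref{thm:quotient}, so is $N/N'$. Since $G=HN$, the group $G$ is generated by the subgroup $L$ of Lemma \ref{lem:G1} and finitely many elements of $N$.

Conversely, suppose that $G$ is finitely generated. As $Q$ is finitely presented, $N$ is the normal closure of a finite set. By Theorem \ref{thm:quotient}, $H_2(\widehat K)$ is a finitely generated $\Z Q$-module.

Let $C_i$, $Z_i$, $B_i$ denote the chains, cycles and boundaries of $\widehat K$. The $C_i$ are finitely generated free $\Z Q$-modules, and $Z_2=H_2(\widehat K)$. Hence $B_1\cong C_2/Z_2$ is finitely presented. The module $Z_1/B_1\cong\gen\gamma$ is a cyclic group with trivial action, and it is finitely presented because $Q$ is finitely generated. Therefore $Z_1$ is finitely presented. The exact sequence
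\[0\to Z_1\to C_1\to C_0\to\Z\to0\]
now shows that $Q$ is of type $\FP_3$. This property is closed under extensions \cite[Proposition 2.7]{bieri}, and the kernel of $\pi\to Q$ is cyclic. So $\pi$ is of type $\FP_3$.
\end{proof}

\subsection{Finite presentability}

\begin{thm}\label{thm:fp}
The following are equivalent.
\begin{enumerate}
\item $\pi$ is finite.
\item $G$ has finitely many orbits on pairs of dyadic points.
\item $G$ is of type $\Finf$.
\item $G$ is finitely presented.
\item $G$ is of type $\FP_2$.
\end{enumerate}
\end{thm}

The obstruction to type $\FP_2$ applies to any subgroup of $T$. Let $D$ be the set of dyadic points of the circle. For $L\le T$, call $(x,y)\in D\times D$ \emph{split} if there are commuting elements $a,b\in L$, both fixing $x$ and $y$, such that $x$ is a breakpoint of $a$ but not of $b$, and $y$ is a breakpoint of $b$.

\begin{lem}\label{lem:split}
If $L\le T$ is of type $\FP_2$, then it has finitely many orbits of split pairs.
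\end{lem}
\begin{proof}
For $g\in L$, let $\kappa(g)\in\Z[D]$ have coefficient $\log_2\bigl(g'(x^+)/g'(x^-)\bigr)$ at the point $g(x)$. By the chain rule, $\kappa(gh)=\kappa(g)+g\kappa(h)$. So the cup product $\omega(g,h)=\kappa(g)\otimes g\kappa(h)$ is a $2$-cocycle with values in
\[\Z[D\times D]=\bigoplus_O\Z[O],\]
where $O$ runs over the orbits of pairs. Since $L$ is of type $\FP_2$, the class of $\omega$ is represented by a homomorphism from a finitely generated module. Hence its image in $H^2(L;\Z[O])$ vanishes for all but finitely many $O$.

Let $(x,y)\in O$ be split, as witnessed by $a$ and $b$. Restrict $\omega$ to the abelian group $\gen{a,b}$, and take the coefficient of its fixed pair $(x,y)$. We obtain an integer valued cocycle $\omega'$ with $\omega'(a,b)\ne0$ and $\omega'(b,a)=0$. On an abelian group, coboundaries with trivial coefficients are symmetric. So $\omega'$ is not a coboundary, and the image of $\omega$ in $H^2(L;\Z[O])$ is nonzero.
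\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Lift a cyclically ordered tuple of dyadic points to $x_1<\dots<x_n<x_{n+1}=x_1+1$. By Proposition \ref{prop:intervals}(2), the classes $\lambda(x_i,x_{i+1})$ form a complete invariant of its $G$-orbit. So if $\pi$ is finite, then $G$ has finitely many orbits on $D^n$ for every $n$. By Proposition \ref{prop:intervals}(1), if $\pi$ is infinite, then there are infinitely many orbits of pairs. Thus (1) and (2) are equivalent.

Assume (1). We use two known results. Guba and Sapir proved that if a finite directed $2$-complex has finitely many classes of positive paths, then all diagram groups over it are of type $\Finf$ \cite[Theorem 9.3]{gus}. Also, a group is of type $\Finf$ if it acts without inversions on a contractible complex with finitely many orbits of cells in each dimension and with cell stabilizers of type $\Finf$ \cite[Theorem 7.3.1]{geo}.

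The first result applies to $K$ by Proposition \ref{prop:intervals}(2). The diagram group over $K$ with base $w$ is $\Aut(w)$. Indeed, distinct triangles of $K$ have distinct tops and distinct bottoms, so reduced diagrams correspond to reduced pairs of forests (compare \cite[Section 2.3]{gps}). The pointwise stabilizer in $G$ of a nonempty finite subset of $D$ is a finite direct product of groups $\Aut(w)$, so it is of type $\Finf$. Applying the second result to the contractible complex whose set of $n$-simplices is $D^{n+1}$ gives (3).

The implications from (3) to (4) and from (4) to (5) hold for all groups. Assume (5). Choose a nontrivial $a\in G$ supported in an arc $[x,x']$ and having $x$ as a breakpoint. Let $\alpha$ be any class of loops at the orbit of $x$. Proposition \ref{prop:intervals} gives points $x'<y<y'<x+1$ with $\lambda(x,y)=\alpha$, and an admissible map $\iota:[x,x']\to[y,y']$. The elements $a$ and $\iota a\iota^{-1}$ show that $(x,y)$ is split. Different classes $\alpha$ give different orbits, so $\pi$ is finite by Lemma \ref{lem:split}.
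\end{proof}

\section{Cores with prescribed fundamental group}\label{sec:real}

\subsection{The construction}

\begin{thm}\label{thm:real}
Given a finite presentation of a group $\Gamma$, one can compute a finite subset of $T$ generating a subgroup $H$ such that $C(H)$ is locally moving, $\pi\cong\Gamma$, and $\gamma=1$.
\end{thm}

We first reverse the passage from a subgroup to a complex. Let $X$ be a finite connected directed $2$-complex in which every vertex has an incoming and an outgoing edge. Suppose that its cells consist of one triangle $e=e_0e_1$ for each edge $e$, and that its positive paths have division. Let $r$ be an edge which is a null-homotopic loop.

Label each interval $[n,n+1]$ by $r$, and label the two halves of an interval labeled $e$ by $e_0$ and $e_1$. A map between intervals \emph{preserves labels} if it sends the intervals of some subdivision into standard intervals linearly onto standard intervals with the same labels. Let $G_X$ be the group of elements of $T$ whose lifts preserve labels.

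\begin{lem}\label{lem:converse}
The group $G_X$ is locally moving. It is the closure of a finitely generated subgroup $H$ for which $\pi\cong\pi_1(X)$ and $\gamma=1$.
\end{lem}
\begin{proof}
As in Section \ref{sec:complex}, an interval $[a,b]$ with dyadic endpoints has a class $\mu(a,b)$ in the fundamental groupoid of $X$. By Lemma \ref{lem:division}, there is a label preserving map between two intervals exactly when their classes are equal. Moreover, let $q$ be any class with the same initial vertex as $\mu(a,b)$. Division gives $\mu(a,b)=qq'$ with $q$ and $q'$ represented by positive paths. Hence
\begin{equation}\label{eq:div}
q=\mu(a,b')\quad\text{for some }b'\in(a,b).
\end{equation}
Each class $\mu(a,a+1)$ is conjugate to $r$, and so is trivial. As in Proposition \ref{prop:intervals}(3), it follows that label preserving maps between intervals of length less than $1$ extend to lifts of elements of $G_X$.

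Given a point $y$, take dyadic points $a<b<y<c<d$ close to $y$. By (\ref{eq:div}), $\mu(a,c)=\mu(a,b')$ for some $b'<b$. Then also $\mu(c,d)=\mu(b',d)$. So some element of $G_X$ supported in $[a,d]$ takes $c$ to $b'$, and it moves $y$. Thus $G_X$ is locally moving.

For each label $e$ of a nonempty word, choose a nonempty word $s(e)$ with that label. For each of the finitely many words $u$ of the form $0$, $1$, $s(e)0$ or $s(e)1$, choose an element of $G_X$ with the branch $u\to s(e')$, where $e'$ is the label of $u$. Let $H$ be generated by these elements. By induction on length, every nonempty word $u$ with label $e'$ has the branch $u\to s(e')$ in some element of $H$. So the admissible maps for $H$ are exactly the label preserving maps. In particular $H$ has the same orbits as $G_X$, and $C(H)=G_X$ by Lemma \ref{lem:types}.

By Proposition \ref{prop:intervals}, $\lambda(0,b)\mapsto\mu(0,b)$ defines an injective homomorphism $\pi\to\pi_1(X)$, and it takes $\gamma$ to $1$. By (\ref{eq:div}), every element of $\pi_1(X)$ has the form $\mu(0,b)$. Then $\mu(b,b+1)=\mu(0,1)$, so $b$ is in the orbit of $0$. Hence the homomorphism is onto.
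\end{proof}

\begin{ex*}
The core of $\vec T$ has root $e$ and cells $e=ff$ and $f=fe$ \cite[Proposition 22]{nr}. These relations define a group of order two in which $e$ is the identity. So $\vec T=G_X$ for the corresponding one-vertex complex $X$, and $\vec T$ is locally moving, with $\pi=\Z/2$ and $\gamma=1$. By Theorem \ref{thm:fp}, $\vec T$ is of type $\Finf$. The universal cover has Euler characteristic $2$, so $\pi_2=\Z$. The deck transformation has no fixed point, so it acts on $\pi_2$ by $-1$. Theorem \ref{thm:quotient} therefore recovers the infinite dihedral quotient of \cite{nr}.
\end{ex*}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By adding generators together with relators killing them, we may assume that $\Gamma$ has generators $x_1,\dots,x_m$, with $m\ge1$, and at most $2m+1$ relators. Add a generator $x_0$ and the relator $x_0x_1\cdots x_m$. Taking indices modulo $m+1$, put $E_j=x_jx_{j+1}\cdots x_{j-1}$. The new relator expresses each $x_j^{-1}$ as a positive word, so we may assume that the other relators are positive. List them as $R_1,\dots,R_m,S_0,\dots,S_m$, filling the list with empty words if necessary. Let $R_0$ be empty.

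Take a graph with vertices $o,v_0,\dots,v_m$, edges $b_j$ from $o$ to $v_j$, and edges $c_j$ from $v_j$ to $o$. Its fundamental group is free on the loops $x_j=b_jc_j$. Attach the cells
\[b_j=E_{j+1}R_j\,b_j,\qquad c_j=c_j\,S_jE_j\qquad(0\le j\le m).\]
The cell with top $b_0$ kills $E_1$, and hence every $E_j$. The other cells then kill the $R_j$ and the $S_j$. So the fundamental group of this complex is $\Gamma$.

We check that its set $\cP$ of classes of positive paths has division. The cells give $b_j\in b_{j+1}\cP$ and $c_j\in c_j\cP$. Hence $e'\in e\cP$ for any two edges $e,e'$ with the same initial vertex, including $e'=e$. We claim that $e'\in p\cP$ for every positive path $p$ from that vertex. If $p=ep'$, write $e'=eq$ with $q\in\cP$. By induction on length, the first edge of $q$ is in $p'\cP$, and the claim follows. This gives division on one side. The other side is symmetric, using $c_j\in\cP c_{j-1}$ and $b_j\in\cP b_j$.

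Now add a loop $r$ at $o$ and a cell $r=E_0$. Replace each cell $e=f_1f_2\cdots f_k$ with $k>2$ by the triangles
\[e=f_1g_2,\quad g_2=f_2g_3,\quad\dots,\quad g_{k-1}=f_{k-1}f_k,\]
where the $g_i$ are new edges. These changes affect neither $\cP$ nor the fundamental group. Lemma \ref{lem:converse} applies to the resulting complex $X$. The generators of $H$ in its proof can be found by enumerating labeled tree diagrams.
\end{proof}

\subsection{Consequences}

We use two groups from the literature. Stallings' group $S$ is finitely presented and torsion free, and $H_3(S;\Z)$ is not finitely generated \cite{stallings}. So $S$ is not of type $\FP_3$. Collins and Miller \cite{cm} constructed a finitely presented group $B$ of cohomological dimension $2$ with unsolvable word problem. Such a group is torsion free and of type $\FP_3$.

\begin{cor}\label{cor:undec}
Some finitely generated subgroup of $T$ has a closure which is not finitely generated. No algorithm decides, from a finite generating set of $H\le T$, whether $C(H)$ is finitely generated. No algorithm decides whether $C(H)$ is finitely presented.
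\end{cor}
\begin{proof}
For the first statement, apply Theorems \ref{thm:real} and \ref{thm:fg} to $S$.

For the second, let $s_1,\dots,s_k$ be nontrivial elements generating $S$. For a word $w$ in the generators of $B$, put
\[\Gamma_w=\gen{B*S,\ t_1,\dots,t_k\mid t_iwt_i^{-1}=s_i}.\]
If $w=1$ in $B$, then $\Gamma_w$ is the free product of $B$ and a free group of rank $k$, so it is of type $\FP_3$. Otherwise $\Gamma_w$ is a multiple HNN extension of $B*S$ over infinite cyclic groups. The Mayer--Vietoris sequence then embeds $H_3(S)$ in $H_3(\Gamma_w)$, so $\Gamma_w$ is not of type $\FP_3$. Thus the closure which Theorem \ref{thm:real} associates to $\Gamma_w$ is finitely generated if and only if $w=1$.

The third statement follows from Theorems \ref{thm:real} and \ref{thm:fp}, since finiteness of a finitely presented group is undecidable \cite{rabin}.
\end{proof}

\begin{cor}\label{cor:dist}
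Some finitely generated closure has distortion at least $n^{3/2}$ in $T$.
\end{cor}
\begin{proof}
Take $G=C(H)$ with $\pi=\Z^3$ and $\gamma=1$. It is finitely generated by Theorem \ref{thm:fg}. Choose an equivariant piecewise linear map from $\widetilde K$ to $\R^3$, with coordinates $t_1,t_2,t_3$. For a $2$-cycle $\sigma$, put $V(\sigma)=\int_\sigma t_1\,dt_2\wedge dt_3$. This is invariant under translations, because $dt_2\wedge dt_3$ is exact. So $V\circ J_0:G\to\R$ is a homomorphism, where $J_0$ is given by (\ref{eq:Jprime}).

Let $p_1,p_2,p_3$ be positive loops representing the standard basis, and fix admissible maps $f_{ik}:\abs{p_ip_k}\to\abs{p_kp_i}$ for $i<k$. With $n^2$ copies of $f_{ik}$ we can exchange adjacent blocks $p_i^n$ and $p_k^n$. There are two ways to reverse the order of the blocks of $p_1^np_2^np_3^n$ by three exchanges. Let $f_n$ be one of them followed by the inverse of the other.

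In $j(f_n)$, each exchange appears twice, with opposite signs. Its two appearances differ by a translation of length $n$ in the remaining coordinate direction. Only the exchange of $p_2^n$ and $p_3^n$ contributes to $V$, and Stokes' formula gives
\[V(j(f_n))=\pm\, n\cdot n^2\int_{j(f_{23})}dt_2\wedge dt_3=\pm n^3.\]

Let $r$ be the type of $[0,1]$, and let $q_i$ be a positive loop representing $p_i^{-1}$. Fix admissible maps $\abs r\to\abs{p_irq_i}$. Applying $3n$ of these identifies $[0,1]$ with $\abs{p_1^np_2^np_3^n\,r\,q_3^nq_2^nq_1^n}$. This turns $f_n\oplus1$ into an element $g_n\in N$ with $V(J_0(g_n))=\pm n^3$. So the word length of $g_n$ in $G$ is at least a constant times $n^3$.

On the other hand, $g_n$ is a composition of $O(n^2)$ elementary maps and their inverses, so its reduced tree diagram has $O(n^2)$ carets. Word length in $T$ is comparable to the number of carets \cite{bcst}, which completes the proof.
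\end{proof}

Golan-Polak and Sapir \cite{gps} found a closed subgroup of $F$ with unsolvable conjugacy problem. Our last corollary uses their encoding. What it adds is finite generation.

\begin{cor}\label{cor:conj}
Some finitely generated closure in $T$ has unsolvable conjugacy problem.
\end{cor}
\begin{proof}
Take $G=C(H)$ with $\pi=B$. It is finitely generated by Theorem \ref{thm:fg}. Choose $a\in G$ whose support has an arc $[x,x']$ as its closure. Such an element is obtained by restricting a nontrivial element supported in an arc to one component of its closed support.

For a loop $\alpha$ at the orbit of $x$, choose $x'<y<y'<x+1$ with $\lambda(x,y)=\alpha$, and an admissible map $\iota:[x,x']\to[y,y']$. Put $g_\alpha=a\cdot\iota a^2\iota^{-1}$. These data, and a word for $g_\alpha$ in the generators of $G$, can be found by enumeration.

If $\alpha$ is trivial in the fundamental group, then $g_\alpha$ is conjugate to $g_1$. Indeed, we can match the two pairs of supporting arcs and fill in the remaining arcs by Proposition \ref{prop:intervals}(2). Conversely, an element conjugating $g_\alpha$ to $g_1$ cannot exchange the two supporting arcs, since the slopes at their left endpoints differ. So it matches the two pairs $(x,y)$, and $\alpha$ is trivial. A solution of the conjugacy problem in $G$ would therefore solve the word problem in $B$.
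\end{proof}

\end{document}
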